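# Treating interference as noise in the cellular uplink: a proof from one chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gherekhloo, Chaaban, Di and Sezgin determined when scheduling users and treating interference as noise (TDMA-TIN) achieves the sum capacity of a linear deterministic multiple access channel interfering with a point-to-point link. Their converse combines four genie-aided bounds and an entropy-difference lemma over seven sub-regimes. We prove the full theorem with no genie and no auxiliary lemma. After Fano's inequality, the proof is one use of the chain rule and a count of bit levels. The same chain rule gives their Gaussian bounds with the same constants. We also give a short proof that the regimes are sharp.

## 1. The theorem

Transmitters 1 and 3 send independent messages to receiver 1, and transmitter 2 sends an independent message to receiver 2. The sum capacity is $C_\Sigma$, and logarithms are binary. Transmitter $k$ has direct strength $d_k$ and cross strength $c_k$, called $n_{dk}$ and $n_{ck}$ in [1].

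In the linear deterministic model the strengths are nonnegative integers. The inputs lie in $\mathbb F_2^q$, where $q$ is at least every strength. Number the coordinates, or *levels*, from the bottom. Write $X^{(a)}$ for the top $a$ bits of $X$, shifted down to levels $1,\dots,a$, with zeros above. The outputs are

$$
\begin{aligned}
Y_1&=X_1^{(d_1)}+X_3^{(d_3)}+S, &\qquad S&=X_2^{(c_2)},\\
Y_2&=X_2^{(d_2)}+V, & V&=X_1^{(c_1)}+X_3^{(c_3)}.
\end{aligned}
$$

Put
$$\delta_k=d_k-c_k,\qquad m=\min\{c_1,c_3\}.$$
The weak interference assumption of [1], $c_1+c_2\le\min\{d_1,d_2\}$, reads
$$c_2\le\delta_1,\qquad c_1\le\delta_2. \tag{W}$$
It places no restriction on $d_3$ or $c_3$. Under (W), the regimes of [1] are:

- **Regime 1:** either $d_3\le\delta_1$, or both $\delta_3+c_1\le\delta_1$ and $c_3\le\delta_2$.
- **Regime 2:** $\delta_1+m\le\delta_3$.
- **Regime 3:** all remaining parameters with $\delta_1\ne\delta_3$.

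TDMA-TIN shares time among three modes. In one, transmitter 3 sends $d_3$ bits alone. In the other two, a transmitter $k\in\{1,3\}$ uses its top $(d_k-c_2)^+$ bits and transmitter 2 uses its top $(d_2-c_k)^+$ bits. These bits arrive above the interference. Under (W) we have $d_1,d_2\le\delta_1+\delta_2$, so the best mode has sum rate
$$T=\max\{\delta_1+\delta_2,\ \delta_3+\delta_2,\ d_3\}.$$

**Theorem 1** ([1, Theorem 1]). *TDMA-TIN achieves the sum capacity in regimes 1 and 2, and*
$$
C_\Sigma=\begin{cases}\delta_1+\delta_2&\text{in regime 1},\\ \delta_3+\max\{\delta_2,c_3\}&\text{in regime 2}.\end{cases}
$$

The second expression equals $\delta_3+\delta_2$ in sub-regimes 2A–2C of [1], and $d_3$ in sub-regime 2D.

## 2. Previous proofs and what is new

**Previous proofs.** The converse in [1] occupies Lemmas 2–5 and Appendices B–D. It makes four choices of side information ("genies") in the style of [6, 7]. Two of them need a separate entropy-difference lemma. The Gaussian version of that lemma, [1, Lemma 8], takes about twenty displayed steps.

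The later uplink proofs I know keep this structure. Gherekhloo, Chaaban and Sezgin [2] obtain the expression in (1) below as a generalized degrees of freedom (GDoF) bound for the Gaussian $3\times2$ X channel; see [3] for $M$ transmitters. The proof in [2] uses a genie defined in three cases and a variant of Lemma 8. Joudeh and Clerckx [4] treat many cells, using a designed genie and a multiuser extension of Lemma 8.

**What is new.** The contribution is the proof. In the earlier arguments, one linear combination of $X_1$ and $X_3$ has to do two jobs. It must reproduce the top of $Y_1$, and it must have no more entropy than $V$. Meeting both demands causes the case distinctions and requires the lemma.

We use two separate prefixes of the inputs, with lengths that depend only on the cross strengths. Their entropies are bounded by the two terms of
$$H(V)=H(V\mid X_j)+I(V;X_j)$$
for all channel parameters. One short computation then replaces the four genie arguments and the lemma. A form of the resulting inequality (3) occurs as an intermediate line in [1, Appendix C], where it is then weakened to a statement about the genie signal. Here it is proved in one line and applied directly to the channel output.

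Section 3 is the entire converse of Theorem 1. Sections 4 and 5 recover the Gaussian bounds and the suboptimality results of [1].

## 3. Proof of Theorem 1

We show that for all parameters, and for either ordering $\{i,j\}=\{1,3\}$,
$$
C_\Sigma\le \underbrace{\max\{\delta_i,\ \delta_j+m,\ c_2\}}_{L_1}+\underbrace{\max\{\delta_2,\ c_1,\ c_3\}}_{L_2}. \tag{1}
$$

Take a reliable sequence of codes of length $n$ and sum rate $R$. From now on each signal denotes a whole block, with shifts applied at each time. The inputs are independent, so Fano's inequality gives
$$
\begin{aligned}
nR-o(n)&\le I(X_1,X_3;Y_1)+I(X_2;Y_2)\\
&=[H(Y_1)-H(V)]+[H(Y_2)-H(S)].
\end{aligned}\tag{2}
$$

Let $A=X_i^{(c_i)}$ and $B=X_j^{(c_j-m)}$. Given $X_j$, the signal $V$ is a translate of $A$. Also, $B$ is the part of $V$ above level $c_i$, so it is a function of $V$ as well as of $X_j$. Hence
$$
H(V)=H(V\mid X_j)+I(V;X_j)\ \ge\ H(A)+H(B). \tag{3}
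$$

A prefix $X^{(a)}$ determines $X^{(d)}$ above level $d-a$. So $(A,B)$ determines $Y_1$ above level $L_1$, and $S$ determines $Y_2$ above level $L_2$. Each remaining level holds $n$ bits, so
$$
H(Y_1)\le H(A)+H(B)+nL_1,\qquad H(Y_2)\le H(S)+nL_2 .
$$
Substituting these and (3) into (2) proves (1).

Now assume (W), so that $L_2=\max\{\delta_2,c_3\}$.

- **Regime 2.** Take $i=3$. Then $L_1=\delta_3$.
- **Regime 1, second alternative.** Take $i=1$. Then $L_1=\delta_1$ and $L_2=\delta_2$.
- **Regime 1, $d_3\le\delta_1$.** Deleting the link from transmitter 3 to receiver 2 cannot reduce capacity. Indeed, receiver 2 can draw an independent codeword of transmitter 3 and add that interference itself, which leaves its error probability unchanged. So apply (1) with $i=1$ and with $c_3$ replaced by $0$. Then $L_1=\max\{\delta_1,d_3,c_2\}=\delta_1$ and $L_2=\delta_2$.

In each case $L_1+L_2$ is the claimed value. It is also one of the three rates in $T$, so TDMA-TIN achieves it. ∎

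The same argument settles the line $\delta_1=\delta_3$, which is treated separately in [1, Appendix E]. There, under (W), the part of $Y_1$ above level $\delta_1$ is $V$ itself. Thus $H(Y_1)\le H(V)+n\delta_1$, and (2) gives $C_\Sigma\le\delta_1+L_2=T$.

## 4. The Gaussian channel

Now the inputs are complex with average power at most 1, and
$$
\begin{aligned}
Y_1&=u_1X_1+u_3X_3+S, &\qquad S&=v_2X_2+Z_1,\\
Y_2&=u_2X_2+V, & V&=v_1X_1+v_3X_3+Z_2 .
\end{aligned}
$$
The noises are independent and i.i.d. $\mathcal{CN}(0,1)$. For $\rho>1$, write
$$D_k=|u_k|^2=\rho^{d_k},\qquad C_k=|v_k|^2=\rho^{c_k}.$$
As in [1], all these gains exceed 1. The quantities $\delta_k$, $m$, $T$ and the regimes are defined as before, now with real exponents.

**Theorem 2** ([1, Theorem 2]). *Let $\{i,j\}=\{1,3\}$ and $D=D_1+D_3$. Then*
$$
C_\Sigma\le\log\Big(1+C_2+D_j+\frac{D_i}{1+C_i}\Big)+\log\Big(1+C_i+\frac{D_2}{1+C_2}\Big). \tag{4}
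$$
*If $\delta_j+c_i\le\delta_i$, then also*
$$
C_\Sigma\le\log\Big(1+C_2+\frac{D}{1+DC_i/D_i}\Big)+\log\Big(1+C_1+C_3+\frac{D_2}{1+C_2}\Big)+1. \tag{5}
$$

The two orderings give the four bounds of [1]. To obtain exactly these constants we use the same comparison signals as [1, 6]. The saving is that the chain rule in (3) reduces [1, Lemma 8] to the single display (7). A related comparison of mutual informations appears for the downlink in [5, Lemma 2].

**Proof.** Inequality (2) holds with differential entropies. Counting levels is replaced by the usual linear estimate, which we now state.

Let $Y=U+N$ and $G=\kappa U+Z$, where $U,N,Z$ are independent blocks and $Z$ is fresh unit Gaussian noise. Suppose $U$ and $N$ have average variances at most $P$ and $Q$. With $\lambda=\bar\kappa P/(1+|\kappa|^2P)$,
$$
\begin{aligned}
h(Y)-h(G)&=h(Y\mid G)-h(G\mid Y)\\
&\le h(Y-\lambda G)-h(Z)\le n\log\Big(Q+\frac{P}{1+|\kappa|^2P}\Big).
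\end{aligned}\tag{6}
$$
The last step holds because $Y-\lambda G$ has average variance at most $Q+|1-\lambda\kappa|^2P+|\lambda|^2$, and Gaussians maximize entropy.

Apply (6) to $Y_2$ with $U=u_2X_2$ and $\kappa=v_2/u_2$. Then $G$ has the law of $S$, so
$$h(Y_2)-h(S)\le n\log\Big(1+C_1+C_3+\frac{D_2}{1+C_2}\Big).$$

For (4), delete the cross link of transmitter $j$ as in Section 3. This removes $C_j$ from the last display. Apply (6) to $Y_1$ with $U=u_iX_i$ and $\kappa=v_i/u_i$. Then $G$ has the law of $V$, and (2) gives (4).

For (5), apply (6) to $Y_1$ with $U=u_iX_i+u_jX_j$ and the same $\kappa$. By (2), it remains to show $h(G)\le h(V)+n$. With $t=\kappa u_j/v_j$, we have
$$G=v_iX_i+tv_jX_j+Z,\qquad |t|^2\le|t|^2C_i=\rho^{\delta_j+c_i-\delta_i}\le1 .$$
The role of the top of $V$ is played by $B=tV+\sqrt{1-|t|^2}\,Z$. This is $tv_iX_i+tv_jX_j$ plus unit Gaussian noise. Therefore
$$
\begin{aligned}
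I(X_j;G)&\le I(X_j;G\mid X_i)=I(X_j;B\mid X_i)\\
&\le I(X_j;B)+I(X_i;B\mid X_j)\le I(X_j;V)+n .
\end{aligned}\tag{7}
$$
The first inequality uses independence of the inputs. The second bounds $I(X_j;B\mid X_i)$ by $I(X_i,X_j;B)$. The third uses data processing and $|tv_i|^2\le1$. Adding $h(G\mid X_j)=h(V\mid X_j)$ to the two ends gives $h(G)\le h(V)+n$. ∎

**Corollary** (cf. [1, Corollary 4]). *In regimes 1 and 2, TDMA-TIN is within the following gaps of $C_\Sigma$.*

| Parameters | Names in [1] | Bound used | Gap in bits |
|---|---|---|---|
| $d_3\le\delta_1$ | 1A, 1B | (4), $i=1$ | $4+\log3$ |
| rest of regime 1 | 1C | (5), $i=1$ | $5+\log3$ |
| $d_1\le\delta_3$, $c_3\le\delta_2$ | 2A, 2B | (4), $i=3$ | $4+\log3$ |
| $d_1\le\delta_3$, $c_3>\delta_2$ | 2D | (4), $i=3$ | $2+\log3$ |
| rest of regime 2 | 2C | (5), $i=3$ | $5+\log3$ |

These are the gaps of [1], with $5+\log 3$ in place of $7$.

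**Proof.** In the last row $\delta_1+m\le\delta_3<\delta_1+c_1$, so $m=c_3$ and (5) applies. In every row, each term in the first logarithm is at most $\rho^{\delta_i}$, and each term in the second is at most $\rho^{T-\delta_i}$. One logarithm has three terms and the other has four. Thus $C_\Sigma\le T\log\rho+\log12$, plus one bit when (5) is used.

For $y\ge1$ we have $\log(1+\frac{x}{1+y})\ge\log\frac xy-1$. So TDMA-TIN with Gaussian codebooks achieves at least $T\log\rho-2$. In row 2D, transmitter 3 alone achieves at least $T\log\rho$. ∎

## 5. The regimes are sharp

This section is not needed for Theorems 1 and 2. It uses signal-level alignment as in [1, 8], and transfers it to the Gaussian channel by digit expansions in the spirit of [9]. One construction serves both models, with no nested lattice codes. GDoF means sum rate divided by $\log\rho$ as $\rho\to\infty$, with exponents and phases fixed.

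**Theorem 3** (cf. [1, Proposition 3 and Corollary 6]). *In regime 3, assume $\delta_2>0$ and put $\Delta=|\delta_1-\delta_3|$. The following quantity exceeds $T$, and is achievable both as a deterministic sum rate and as a Gaussian GDoF:*
$$
\begin{cases}
\min\{d_3+\delta_2,\ \delta_1+c_3\}&\text{if }\delta_3<\delta_1\text{ and }c_3>\delta_2,\\
T+\min\{\Delta,\ m-\Delta\}&\text{otherwise.}
\end{cases}
$$

**Proof.** Say that transmitter $k$ sends a *layer* on $(a,b]\subseteq(0,d_k]$ if it fills those levels at its own receiver with fresh bits. At the other receiver the layer arrives on $(a-\delta_k,b-\delta_k]$, and nonpositive levels vanish.

*First case.* Transmitters 1, 2 and 3 use $(0,\delta_1]$, $(0,\delta_2]$ and $(\max\{\delta_1,\delta_3+\delta_2\},d_3]$, respectively. No layers overlap on positive levels at either receiver, and their lengths add to the stated value. Since $d_3>\delta_1$ outside regime 1, this value exceeds $T=\max\{d_3,\delta_1+\delta_2\}$.

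*Second case.* Order $\{i,j\}=\{1,3\}$ so that $\delta_i>\delta_j$. Then $0<\Delta<m$. For $i=3$, this is the failure of regime 2. For $i=1$ we have $c_3\le\delta_2$, so the failure of regime 1 gives $\Delta<c_3$ and $\Delta<c_1$.

Put $e=\min\{\Delta,m-\Delta\}>0$ and $J=(\Delta,\Delta+e]$, so that $J\subseteq(0,m]\subseteq(0,\delta_2]$. Use these layers:

- Transmitter $i$ uses $(0,\delta_i]$.
- Each transmitter $k\in\{1,3\}$ uses $\delta_k+J$.
- Transmitter 2 uses the intervals of $(0,\delta_2]\setminus J$.
- If $c_3>\delta_2$, which forces $i=3$, transmitter 3 also uses $(\delta_3+\delta_2,d_3]$.

At receiver 1 the desired layers are disjoint because $e\le\Delta$, and transmitter 2 is invisible. At receiver 2 the interference lies in $J$ or above $\delta_2$. The sum rate is
$$\delta_i+2e+(\delta_2-e)+(c_3-\delta_2)^+=T+e.$$

*Gaussian channel.* Fix a small $\eta>0$. For each nonempty layer $(a,b]$, transmitter $k$ adds to its input
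$$\rho^{(a+\eta-d_k)/2}\,\frac{\bar v_k}{|v_k|}\,\xi ,$$
where $\xi$ is an independent uniform Gaussian integer of modulus at most $\rho^{(b-a-2\eta)/2}$. The power constraints hold for large $\rho$.

A layer arriving on $(a',b']$ lies on a square grid of spacing $\rho^{(a'+\eta)/2}$ and has modulus at most $\rho^{(b'-\eta)/2}$. The two layers arriving on $J$ at receiver 2 share a grid, so their sum acts as one layer.

Each receiver recovers the layers on positive levels from the top down, by rounding and subtracting. At each step the lower layers and the noise are negligible compared with the spacing, so the error probability tends to zero. By Fano's inequality, each layer's mutual information with its intended output is at least $(b-a-2\eta-o(1))\log\rho$. Independent random codes on the layers achieve these rates. Let $\eta\to0$. ∎

**Remarks.**

1. The hypothesis $\delta_2>0$ is automatic in the Gaussian model. It is not stated in [1], but the deterministic claim needs it. The channel $(d_1,c_1,d_2,c_2,d_3,c_3)=(1,0,1,1,2,2)$ is in regime 3 and has $T=2$, while (1) with $c_3$ replaced by $0$ gives $C_\Sigma\le2$.

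2. Because (1) has no side condition, it gives more than Theorem 1. In the second case of Theorem 3 it reads $C_\Sigma\le T+m-\Delta$. So the deterministic sum capacity there is exactly $T+m-\Delta$ whenever $\Delta\ge m/2$. For instance, the example $(8,4,7,2,9,3)$ discussed in [1] has $T=11$ and $C_\Sigma=12$.
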